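\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\DeclareMathOperator{\cost}{cost}

\title{Solving discounted games one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Kozachinskiy (SODA 2021): the values of a discounted game with $n$ nodes, with any real weights and any real discount factor, can be found deterministically in time $n^{O(1)}\cdot(2+\sqrt2)^n$ and polynomial space. The same proof gives his bound $n^{O(1)}\cdot 2^n$ for bipartite games.

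The algorithm stores at most one out-going edge per node and changes one edge per step. It solves no auxiliary games and no systems of inequalities. Its progress is measured by a single number, obtained by replacing the discount factor with $1/(n+1)$.
\end{abstract}

\section{Introduction}

This paper is about \textbf{discounted games}. Such a game takes place on a finite directed graph with weighted edges, in which each node belongs to one of two players, $\Max$ and $\Min$. A pebble travels through the graph forever, and the owner of its current node picks the next edge. If the edges it passes have weights $w_0,w_1,w_2,\ldots$, then $\Min$ pays $\Max$
\[
w_0+\lambda w_1+\lambda^2w_2+\ldots,
\]
where $\lambda\in(0,1)$ is the \emph{discount factor}. Each starting node has a \emph{value}: $\Max$ can make sure to receive at least this much, and $\Min$ can make sure to pay no more~\cite{shapley}. The task is to compute all the values.

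\bigskip

\textbf{Algorithms for discounted games.} Strategy iteration is strongly polynomial for every fixed $\lambda$, but its bound grows with $1/(1-\lambda)$~\cite{hmz}. The first deterministic $2^{O(n)}$ bound valid for all $\lambda$ is due to Kozachinskiy~\cite{koz}, who built on the energy game algorithm of Dorfman, Kaplan and Zwick~\cite{dkz}. We reprove his main theorem.

\begin{theorem}[\cite{koz}]
\label{thm:disc}
The values of an $n$-node discounted game can be computed deterministically in time $n^{O(1)}\cdot(2+\sqrt2)^n$ and space $n^{O(1)}$. The weights and the discount factor may be arbitrary reals, with arithmetic operations and comparisons performed by an oracle. On rational input, all numbers in the computation have bit-length polynomial in the length of the input.
\end{theorem}

A game is \emph{bipartite} if the endpoints of every edge have different owners. A few additional lines give his bound for this case too.

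\begin{theorem}[\cite{koz}]
\label{thm:bip}
For bipartite games, Theorem~\ref{thm:disc} holds with time $n^{O(1)}\cdot 2^n$.
\end{theorem}

\begin{remark}
\label{rem:base}
Subsection 4.4 of~\cite{koz} reports a reviewer's observation that $2+\sqrt2$ can be replaced by $3.215$. Our proof covers this base as well.
\end{remark}

\textbf{Recent algorithms.} Much faster algorithms appeared in 2026. Fixed points of $\ell_\infty$-contractions, and hence values of discounted games, can be approximated in subexponential~\cite{fh,cly} and quasipolynomial~\cite{sf} time. These bounds depend on the precision, so by themselves they do not give Theorem~\ref{thm:disc} for real inputs. Lu, Xiao and Fang~\cite[Theorem 2]{lxf} do handle real inputs, with polynomially many operations. Their result supersedes both theorems above, but its proof is considerably heavier. It combines a recursive price search due to OpenAI with lattice reduction and the ellipsoid method. We use none of these results. Our contribution is a simpler proof, not a better running time.

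\subsection{Our technique}

Offer each player a prize $t$, paid by the opponent, for stopping the game at one of their own nodes. When $t$ is huge, the players stop everywhere. Now lower $t$. As soon as some edge is about to become better for its owner than the current choice at its starting node, switch to this edge. When nobody stops any more, the game is solved.

Between two switches, the payoff from each node is an affine function of $t$ with slope $0$ or $\pm\lambda^k$. A switch lowers the slope of the switched node if this node belongs to $\Max$, and raises it if it belongs to $\Min$. This suggests a potential: the sum of the slopes of $\Max$'s nodes minus the sum of the slopes of $\Min$'s nodes. The trouble is that a switch also affects other nodes. However, their slopes change by at most $\lambda$ times as much, so for $\lambda=1/(n+1)$ the potential does decrease. The key point is that \emph{the order of the numbers $0,\pm\lambda^k$ does not depend on $\lambda$}. We may therefore compute the potential as if $\lambda$ were $1/(n+1)$, whatever it really is. It remains to count the values that the potential can take.

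\bigskip

We owe three ideas to~\cite{koz}: to move inside the polyhedron of relaxed optimality equations, to move with speeds $\pm\lambda^k$, and to bound the time by counting the ways in which nodes can be distributed among these speeds. Signed counts of nodes come from the reviewer's observation in Remark~\ref{rem:base}.

The algorithm of~\cite{koz} works with all tight edges at once. Each of its steps solves an auxiliary game on these edges and then calls Megiddo's algorithm~\cite{megiddo} to keep the numbers short. Its analysis compares the solutions of two consecutive auxiliary games by a case analysis, using two vectors and an alternating lexicographic order. With at most one edge per node, the auxiliary games disappear, and the current point is given by an explicit formula. The case analysis is replaced by one estimate, Lemma~\ref{lem:potential}, which is the main new step.

Pivoting along a parameter is a classical method. It underlies Lemke's algorithm~\cite{lemke}, studied for discounted games in~\cite{fjs}, and the parametric shortest path algorithm of Karp and Orlin~\cite{ko}. Keeping at most one tight edge per node is familiar from one-player discounted games~\cite{av,mtz}. The prize for stopping is a two-player version of Whittle's retirement reward~\cite{whittle}.

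\section{Preliminaries}

A discounted game is given by a directed graph $(V,E)$ with $|V|=n$ and $E\subseteq V\times V$, a partition $V=V_\Max\sqcup V_\Min$, weights $w\colon E\to\mathbb R$, and $\lambda\in(0,1)$. Every node must have an out-going edge. Loops are allowed. The only outside fact we need is Shapley's theorem~\cite{shapley}, that the vector of values is the unique solution $x\in\mathbb R^V$ to the \emph{optimality equations}
\[
x_a=\max_{e=(a,b)\in E}\bigl(w(e)+\lambda x_b\bigr)\ \ (a\in V_\Max),\qquad
x_a=\min_{e=(a,b)\in E}\bigl(w(e)+\lambda x_b\bigr)\ \ (a\in V_\Min).
\]

Put $s_a=1$ for $a\in V_\Max$ and $s_a=-1$ for $a\in V_\Min$. The \emph{slack} of an edge $e=(a,b)$ at a point $x$ is
\[
s_a\bigl(x_a-w(e)-\lambda x_b\bigr).
\]
Thus $x$ is the vector of values if and only if all slacks at $x$ are non-negative and every node has an out-going edge of slack zero.

\section{$n^{O(1)}\cdot(2+\sqrt2)^n$-time algorithm}

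We first describe the objects that the algorithm stores. Then we state the algorithm and show that its output is correct. The number of iterations is bounded in Section~\ref{sec:complexity}.

\subsection{Selections}

A \emph{selection} is a set $\pi\subseteq E$ containing at most one out-going edge of each node. A node with no out-going edge in $\pi$ is a \emph{sink} of $\pi$. For $t\in\mathbb R$, consider the system
\begin{equation}
\label{eq:system}
x_a=w(e)+\lambda x_b\ \text{ for } e=(a,b)\in\pi,\qquad x_a=s_at\ \text{ for sinks $a$ of $\pi$}.
\end{equation}

Start at a node $a$ and follow the edges of $\pi$ for as long as possible, obtaining a path $e_0,e_1,\ldots$\ . If the path ends in a sink $c$ after $k$ edges, we say that $a$ has \emph{depth} $k$, and we define the monomial $\delta^\pi_a(z)=s_cz^k$. If the path is infinite, we put $\delta^\pi_a(z)=0$. By this definition,
\begin{equation}
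\label{eq:delta}
\delta^\pi_a(z)=z\,\delta^\pi_b(z)\ \text{ for } (a,b)\in\pi,\qquad \delta^\pi_a(z)=s_a\ \text{ for sinks $a$ of $\pi$}.
\end{equation}
Since $\lambda<1$, substitution along the path shows that \eqref{eq:system} has exactly one solution, namely
\begin{equation}
\label{eq:x}
x^\pi_a(t)=\sum_i\lambda^iw(e_i)+\delta^\pi_a(\lambda)\cdot t.
\end{equation}

Let $r^\pi_e(t)$ be the slack of an edge $e=(a,b)\in E$ at $x^\pi(t)$. This is an affine function of $t$. We call $e$ a \emph{candidate} for $\pi$ if this function has positive slope, that is, if
\begin{equation}
\label{eq:candidate}
s_a\bigl(\delta^\pi_a(\lambda)-\lambda\,\delta^\pi_b(\lambda)\bigr)>0.
\end{equation}
So the candidates are the edges whose slack shrinks as $t$ is lowered.

\subsection{The algorithm}

\begin{algorithm}[H]
\SetAlgoLined
\KwResult{The vector of values}
$\pi\gets\emptyset$\;
\While{$\pi$ has a sink}{
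choose a candidate $e=(a,b)$ for which the root of $r^\pi_e$ is largest\;
remove from $\pi$ the out-going edge of $a$, if there is one, and add $e$\;
}
output $x^\pi(0)$\;
\caption{Solving a discounted game one edge at a time}
\label{alg}
\end{algorithm}

\medskip

Ties may be broken by any fixed rule.

An iteration takes $n^{O(1)}$ operations. Indeed, the sum in \eqref{eq:x} either has fewer than $n$ terms, or comes from a path that enters a cycle of length $q$ after $p$ edges, where $p+q\le n$. In the second case it equals
\[
\sum_{i<p}\lambda^iw(e_i)+\frac1{1-\lambda^q}\sum_{p\le i<p+q}\lambda^iw(e_i).
\]
Only the set $\pi$ is passed from one iteration to the next. The slacks and their roots are recomputed from the input by these formulas. Hence the space is polynomial, and on rational input so is the bit-length of every number.

\begin{lemma}
\label{lem:correct}
A candidate exists in every iteration. If Algorithm~\ref{alg} terminates, it outputs the vector of values.
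\end{lemma}

\begin{proof}
If $a$ is a sink, the left-hand side of \eqref{eq:candidate} is at least $1-\lambda>0$. So every edge of $E$ that starts at a sink is a candidate. This proves the first claim.

We show by induction that for each selection $\pi$ in the run there is a $t$ such that all slacks at $x^\pi(t)$ are non-negative. For $\pi=\emptyset$ all edges are candidates, so any large enough $t$ will do.

Suppose that $t$ works for $\pi$. Let $e$ be the chosen edge, $t'$ the root of $r^\pi_e$, and $\pi'$ the next selection. Since $r^\pi_e$ is increasing and $r^\pi_e(t)\ge0$, we have $t'\le t$. Every candidate $f$ has $r^\pi_f(t')\ge0$, because its root is at most $t'$. Every other edge $f$ has $r^\pi_f(t')\ge r^\pi_f(t)\ge0$. Moreover, $r^\pi_e(t')=0$, so $x^\pi(t')$ also solves the system \eqref{eq:system} for $\pi'$. Hence $x^{\pi'}(t')=x^\pi(t')$, and $t'$ works for $\pi'$.

The final selection $\pi$ has no sinks, so $x^\pi(t)$ does not depend on $t$. All slacks at this point are non-negative, and every node has an out-going edge in $\pi$, whose slack is zero.
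\end{proof}

\section{Complexity analysis}
\label{sec:complexity}

To a selection $\pi$ we assign the polynomial
\[
P_\pi(z)=\sum_{a\in V}s_a\,\delta^\pi_a(z).
\]
We show that no polynomial occurs twice in a run, and then count the polynomials.

\subsection{Why no polynomial occurs twice}

\begin{lemma}
\label{lem:potential}
Let $z=1/(n+1)$. If an iteration turns $\pi$ into $\pi'$, then $P_{\pi'}(z)<P_\pi(z)$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the chosen candidate. Inequality \eqref{eq:candidate} compares two members of the chain
\[
-1<-\lambda<-\lambda^2<\ldots<0<\ldots<\lambda^2<\lambda<1.
\]
This chain is ordered in the same way for every $\lambda\in(0,1)$. Hence \eqref{eq:candidate} remains true with $z$ in place of $\lambda$.

For $c\in V$ put $\Delta_c=\delta^\pi_c(z)-\delta^{\pi'}_c(z)$, and let $M=\max_c|\Delta_c|$. Since $(a,b)\in\pi'$, we have $\delta^{\pi'}_a(z)=z\,\delta^{\pi'}_b(z)$, and therefore
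\begin{equation}
\label{eq:gain}
s_a(\Delta_a-z\Delta_b)=s_a\bigl(\delta^\pi_a(z)-z\,\delta^\pi_b(z)\bigr)>0.
\end{equation}
In particular, $M>0$.

A node $c\ne a$ is either a sink of both selections or has the same out-going edge $(c,d)$ in both. By \eqref{eq:delta}, either $\Delta_c=0$ or $\Delta_c=z\Delta_d$. So $|\Delta_c|\le zM<M$ for all $c\neq a$, which forces $|\Delta_a|=M$. By \eqref{eq:gain} we have $s_a\Delta_a>-zM$, so in fact $s_a\Delta_a=M$. Consequently,
\[
P_\pi(z)-P_{\pi'}(z)=\sum_{c\in V}s_c\Delta_c\ge M-(n-1)zM>0.\qedhere
\]
\end{proof}

\subsection{$O((2+\sqrt2)^n)$ bound on the number of polynomials}

\begin{lemma}
\label{lem:count}
Let $\gamma>1$ be a constant with $\gamma^{-2}+2/(\gamma-1)\le1$. As $\pi$ ranges over all selections, there are $O(\gamma^n)$ different polynomials $P_\pi$. In a bipartite game there are at most $2^n$.
\end{lemma}

\begin{proof}
Represent $P_\pi$ by its sequence of coefficients $(u_0,\ldots,u_h)$, where $h$ is the degree. The zero polynomial gets the empty sequence. Let $k_i$ be the number of nodes of depth $i$, so that $u_i$ is a sum of $k_i$ terms $\pm1$. There is a node of depth $h$, and its path visits all smaller depths. Thus $k_0,\ldots,k_h$ are positive, and their sum is at most $n$.

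Define $\cost(u)=|u|$ for a non-zero integer $u$, and $\cost(0)=2$. A non-empty sum of terms $\pm1$ that equals $u$ has at least $\cost(u)$ terms. So the total cost of $(u_0,\ldots,u_h)$ is at most $n$.

Let $N_j$ be the number of finite integer sequences of total cost $j$. We claim that $N_j\le\gamma^j$. Clearly $N_0=1$. For $j\ge1$, split off the first entry and use induction:
\[
N_j=\sum_{u:\,\cost(u)\le j}N_{j-\cost(u)}\le\gamma^j\sum_{u\in\mathbb Z}\gamma^{-\cost(u)}=\gamma^j\Bigl(\frac1{\gamma^2}+\frac2{\gamma-1}\Bigr)\le\gamma^j.
\]
Hence there are at most $N_0+\ldots+N_n=O(\gamma^n)$ polynomials.

In a bipartite game the owners alternate along every path, so $u_i=(-1)^ik_i$. Then $P_\pi$ is determined by the set $\{k_0,\ k_0+k_1,\ \ldots,\ k_0+\ldots+k_h\}$, which is a subset of $\{1,\ldots,n\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:disc} and~\ref{thm:bip}]
By Lemma~\ref{lem:potential}, the selections in a run of Algorithm~\ref{alg} have pairwise different polynomials. Lemma~\ref{lem:count} applies with $\gamma=3.215<2+\sqrt2$, because then $\gamma^{-2}<0.097$ and $2/(\gamma-1)<0.903$. So the algorithm terminates after $O(3.215^n)$ iterations, and after fewer than $2^n$ if the game is bipartite. By Lemma~\ref{lem:correct}, it outputs the vector of values. The time per iteration, the space and the bit-length were bounded just before that lemma.
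\end{proof}

\section{Discussion}

Lemma~\ref{lem:potential} uses neither the weights nor the rule for choosing among the candidates. That rule is needed only for correctness. In particular, the potential drops even in an iteration that does not change $t$, which is why degenerate inputs need no special treatment.

On the other hand, the lemma does rely on all slopes being zero or signed powers of one number. So, like the argument of~\cite{koz}, ours gives no single-exponential bound for games with random moves or with edge-dependent discounts. We have also not revisited the $n^{O(1)}\cdot2^{n/2}$ bound for energy games~\cite{dkz}, which~\cite{koz} derives with a separate algorithm.

\end{document}
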